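\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}
\newtheorem*{notations}{Notation}
\numberwithin{equation}{section}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\m{{\mathrm m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Two-weight estimates for composition operators]{Two-weight estimates and non-smooth symbols for composition operators on Beurling--Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a self-map $\varphi$ of the unit disk which is holomorphic across the unit circle, Charpentier and Zarouf recently found all $p,q$ such that $C_\varphi:\ell_a^p\to\ell_a^q$ is bounded. We determine the exact order of the $\ell^p\to\ell^q$ norms of the dyadic blocks of $C_\varphi$, for all $p,q\in[1,\infty]$. This characterizes boundedness and compactness of $C_\varphi:\ell_a^p(\beta)\to\ell_a^q(w)$ for two independent slowly oscillating weights. The results hold for a larger class of symbols, which need not extend across the circle and whose orders of contact are real numbers.

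Two further results require no order of contact. If $\varphi$ is not a monomial and has an angular derivative on a set of positive measure, then $C_\varphi:\ell_a^p\to\ell_a^q$ is bounded exactly when $p\le2\le q$. If $\varphi'\in\ell_a^1$, then boundedness on $\ell_a^1$ and on $\ell_a^\infty$ are equivalent, and this order of smoothness cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction, main results and ideas of the proofs}

Let $\D$ be the open unit disk, $\T$ its boundary, and $H(\overline\D)$ the set of functions holomorphic near $\overline\D$. In this paper a \emph{symbol} is any nonconstant holomorphic map $\varphi:\D\to\D$; no boundary regularity is implied. Symbols of the form $cz^d$ are called monomials. The composition operator $C_\varphi f=f\circ\varphi$ acts on Taylor coefficients through the transpose of the matrix
\[
A_\varphi=\big(\widehat{\varphi^n}(k)\big)_{n,k\ge0}.
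\]
A positive sequence $w=(w_k)_{k\ge0}$ is a \emph{slowly oscillating weight} if $w_k\asymp w_n$ for $n\le k\le2n$. For $p\in[1,\infty]$, the Beurling--Sobolev space $\ell_a^p(w)$ consists of the holomorphic functions $f$ on $\D$ with $(\widehat f(k)w_k)_k\in\ell^p$. We drop $w$ from the notation when $w=1$. Our problem is to decide when
\[
C_\varphi:\ell_a^p(\beta)\longrightarrow\ell_a^q(w)
\]
is bounded, and when it is compact.

\medskip

By Littlewood's theorem, $C_\varphi$ is always bounded on $\ell_a^2=H^2$; see \cite{Shapiro}. Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza showed that slow oscillation is the exact condition for the automorphisms of $\D$ to act on $\ell_a^2(w)$ \cite{LLQR1}, and that for $p\ne2$ only the rotations among them act on $\ell_a^p(w)$ \cite{LLQR2}. For $\varphi\in H(\overline\D)$, boundedness on $\ell_a^1$ was characterized by Newman \cite{Newman}, and boundedness from $\ell_a^1$ to $\ell_a^q$ by Blyudze and Shimorin \cite{BS}.

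The most complete result so far is due to Charpentier and Zarouf \cite{CZ}. Let $J_\varphi=\{\theta:|\varphi(e^{i\theta})|=1\}$ be the contact set. For $\theta\in J_\varphi$, expand $\log\varphi(e^{i(\theta+t)})$ in powers of $t$. Let $r(\theta)$ be the first index $j\ge2$ with a nonzero coefficient, and $\sigma(\theta)$ the first one whose coefficient has nonzero real part. Put $D_\varphi=\max_{J_\varphi}(\sigma-r)$; this is infinite exactly for finite Blaschke products. Throughout the paper we write
\[
a=\frac1p-\frac12,\qquad b=\frac12-\frac1q .
\]

\begin{thm}[Theorem 1.7 in \cite{CZ}]\label{thm-CZ}
Let $\varphi\in H(\overline\D)$ be a non-monomial symbol with $J_\varphi\ne\emptyset$. Then $C_\varphi:\ell_a^p\to\ell_a^q$ is bounded if and only if
\begin{equation}\label{region}
\begin{cases}
a+b+D_\varphi\min(a,b)\ge0&\text{when }D_\varphi<\infty,\\
\min(a,b)\ge0&\text{when }D_\varphi=\infty.
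\end{cases}
\end{equation}
\end{thm}

When $p=q$, $p=1$ or $q=\infty$, the same paper allows one slowly oscillating weight, common to both spaces. Charpentier, Espoullier and Zarouf \cite{CEZ} have since refined the unboundedness statements for finite Blaschke products into generic divergence theorems, again with one weight.

\medskip

We extend Theorem~\ref{thm-CZ} to two weights, to compactness, and to symbols outside $H(\overline\D)$. Suppose that $\varphi'\in\ell_a^1$, so that $\varphi\in C^1(\overline\D)$. For $\theta\in J_\varphi$ and small $t$ we can write
\begin{equation}\label{local}
\varphi(e^{i(\theta+t)})=\varphi(e^{i\theta})\exp\big(i\tau t-u(t)+iv(t)\big).
\end{equation}
Here $\tau>0$ by the Julia--Carath\'eodory theorem, and $u\ge0$ and $v$ are real $C^1$ functions vanishing at $0$ together with their first derivatives.

\begin{defi}\label{def-type}
A symbol $\varphi$ is \emph{of finite type} if $\varphi'\in\ell_a^1$, $J_\varphi\ne\emptyset$, and for each $\theta\in J_\varphi$ there are $\delta\in(0,1)$, $r\in(1,\infty)$ and $\sigma_+,\sigma_-\in[r,\infty]$ with the following property. On each side $0<\pm t<\delta$, with $\sigma=\sigma_\pm$, the functions $u$ and $v$ are $C^2$ and
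\begin{enumerate}
\item $u(t)\gtrsim|t|^\sigma$ and $|u''(t)|\lesssim|t|^{\sigma-2}$ (for $\sigma=\infty$ this means $u=0$);
\item $|v''(t)|\lesssim|t|^{r-2}$, and also $|v''(t)|\gtrsim|t|^{r-2}$ if $r<\sigma$.
\end{enumerate}
The pairs $(r,\sigma_\pm)$ are the \emph{types} of $\varphi$, and $D_\varphi$ is the maximum of $\sigma-r$ over the types.
\end{defi}

There are finitely many types. Indeed, finitely many of the intervals $(\theta-\delta,\theta+\delta)$ cover $J_\varphi$, and a contact point of such an interval other than its center has type $(2,\infty)$. Every symbol in Theorem~\ref{thm-CZ} is of finite type, with types $(r(\theta),\sigma(\theta))$. In the larger class, $D_\varphi$ takes every value in $[0,\infty]$; see Examples~\ref{examples}.

To a type $(r,\sigma)$ and to $p,q\in[1,\infty]$ we attach the exponent
\[
\gamma=\begin{cases}
-\dfrac{a+b}{r}+\Big(1-\dfrac r\sigma\Big)\Big(\dfrac{a+b}{r}-\min(a,b)\Big)_+&\text{if }p\le q,\\[3mm]
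-(a+b)+\Big(1-\dfrac r\sigma\Big)\max(a,b,0)&\text{if }p>q.
\end{cases}
\]
For $r\ge2$ let $q_r=2(r-1)/(r-2)\in(2,\infty]$. Put $\kappa=1/q_r$ if $2<r<\sigma$ and $(p,q)$ is $(1,q_r)$ or $(q_r',\infty)$, and put $\kappa=0$ in all other cases. Finally, let
\[
\omega_{p,q}(N)=\max_{\text{types of }\varphi}N^{\gamma}(\log 2N)^{\kappa},\qquad N\ge1.
\]
Note that $\omega_{p,q}=\omega_{q',p'}$.

Since $\varphi=C_\varphi z$ has to lie in the target space, the growth of $w$ must be related to the smoothness of $\varphi$. We say that $w$ is \emph{adapted} to $\varphi$ if there are an integer $m\ge1$ and a real $\mu<m$ such that
\begin{equation}\label{adapted}
\varphi^{(m)}\in\ell_a^1\qquad\text{and}\qquad w_k\lesssim(k/n)^\mu w_n\quad(k\ge n\ge1).
\end{equation}
If $\varphi\in C^\infty(\overline\D)$, in particular if $\varphi\in H(\overline\D)$, every slowly oscillating weight is adapted. The weight $w=1$ is adapted to every symbol of finite type. Our main result is the following.

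\begin{thm}\label{thm-main}
Let $\varphi$ be of finite type, let $\beta,w$ be slowly oscillating weights with $w$ adapted to $\varphi$, and let $p,q\in[1,\infty]$. Set
\[
\Omega_j=\omega_{p,q}(2^j)\,\frac{w_{2^j}}{\beta_{2^j}},\qquad j\ge0.
\]
\begin{enumerate}
\item If $p\le q$, then $C_\varphi:\ell_a^p(\beta)\to\ell_a^q(w)$ is bounded if and only if $(\Omega_j)$ is bounded, and compact if and only if $\Omega_j\to0$.
\item If $p>q$, then boundedness and compactness are both equivalent to $(\Omega_j)\in\ell^s$, where $1/s=1/q-1/p$.
\end{enumerate}
\end{thm}

For equal weights only the sign of $\gamma$ matters, and we get a statement which already contains Theorem~\ref{thm-CZ} and its weighted versions.

\begin{cor}\label{cor-one}
Let $\varphi$ be of finite type, and let $w$ be slowly oscillating and adapted to $\varphi$. Then $C_\varphi:\ell_a^p(w)\to\ell_a^q(w)$ is bounded if and only if \eqref{region} holds. It is compact if and only if the inequality in \eqref{region} is strict.
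\end{cor}

Theorem~\ref{thm-main} rests on a two-sided estimate for the dyadic blocks of $C_\varphi$. Let $P_Nf=\sum_{N\le n<2N}\widehat f(n)z^n$.

\begin{thm}\label{thm-blocks}
If $\varphi$ is of finite type and $p,q\in[1,\infty]$, then for $N\ge1$
\[
\|C_\varphi P_N\|_{\ell_a^p\to\ell_a^q}\asymp\omega_{p,q}(N)\qquad\text{and}\qquad\|\varphi^N\|_{\ell_a^q}\asymp\omega_{1,q}(N).
\]
\end{thm}

The second estimate contains those of \cite{BS} for $\varphi\in H(\overline\D)$ and $q\le2$, of Borichev, Fouchet and Zarouf \cite{BFZ} for finite Blaschke products and $q=\infty$, and of Szehr and Zarouf \cite{SZ} for a single Blaschke factor, where the logarithm at $q_3=4$ was discovered. In the first estimate, for $p\le q$ and analytic symbols with $r<\sigma<\infty$, the lower bound produced by the scale $N^{-1/\sigma}$ appears in \cite[Section~4]{CZ}.

\medskip

Two consequences of Theorem~\ref{thm-CZ} survive without any order of contact. The first is the case $D_\varphi=\infty$, which needs no smoothness either. Angular derivatives are understood in the sense of Carath\'eodory: they are finite, and the boundary value of $\varphi$ is unimodular.

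\begin{thm}\label{thm-rigid}
Let $\varphi$ be any non-monomial symbol.
\begin{enumerate}
\item If $|\varphi|=1$ on a subset of $\T$ of positive measure, for instance if $\varphi$ is inner, then $C_\varphi:\ell_a^1\to\ell_a^q$ is unbounded for every $q<2$.
\item If $\varphi$ has an angular derivative on a set of positive measure, then $C_\varphi:\ell_a^p\to\ell_a^q$ is bounded if and only if $p\le2\le q$.
\end{enumerate}
\end{thm}

The second is the equivalence of boundedness on $\ell_a^1$ and on $\ell_a^\infty$, proved for $\varphi\in H(\overline\D)$ in \cite[Corollary~1.5]{CZ}.

\begin{thm}\label{thm-one-infty}
\begin{enumerate}
\item Let $\varphi$ be a symbol with $\sum_kk|\widehat\varphi(k)|<\infty$. Then $C_\varphi$ is bounded on $\ell_a^1$ if and only if it is bounded on $\ell_a^\infty$, and in that case it is bounded on every $\ell_a^p$.
\item There is a symbol with $\sum_kk^\alpha|\widehat\varphi(k)|<\infty$ for all $\alpha\in(0,1)$ such that $C_\varphi$ is bounded on $\ell_a^1$ and unbounded on $\ell_a^\infty$.
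\end{enumerate}
\end{thm}

We do not obtain a criterion for arbitrary symbols. Theorem~\ref{thm-one-infty}(2) and Remark~\ref{rem-AAN} show that their regions of boundedness need not have the form \eqref{region}.

\medskip

The proof of Theorem~\ref{thm-blocks} cuts a neighborhood of each contact point into dyadic intervals and finds the $\ell^p\to\ell^q$ norm of each piece. Localization by smooth cut-offs and the use of van der Corput's lemma come from \cite{BS,CZ}. For the lower bounds we use no stationary phase expansion: Parseval's identity forces many entries to be as large as the upper bound allows. Arguments of this kind are classical for convolution powers in the theory of difference schemes \cite{BTW}, where the exponent $(1-r/\sigma)|1/p-1/2|$ also occurs. The loss $|1/p-1/2|$ for $\sigma=\infty$ is the one known for Fourier integral operators on Fourier--Lebesgue spaces \cite{CNR}. Theorem~\ref{thm-rigid} combines boundary uniqueness with a fourth moment argument familiar from work on the Beurling--Helson theorem; see \cite{Lebedev}. Theorem~\ref{thm-one-infty}(1) borrows the first passage decomposition of renewal theory.

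Section~\ref{sec-prelim} gathers some elementary tools. Theorem~\ref{thm-blocks} is proved in Section~\ref{sec-blocks}, and Theorem~\ref{thm-main} in Section~\ref{sec-weights}. The last section treats symbols which need not be of finite type.

\begin{notations}
For a function $g$ on $\D$ or $\T$, $\|g\|_p$ is always the $\ell^p$ norm of its Taylor or Fourier coefficients, and $\|\cdot\|_{p\to q}$ is the corresponding operator norm. Thus $\|gh\|_p\le\|g\|_1\|h\|_p$. We identify $\T$ with $[-\pi,\pi)$, and write $\m$ for its normalized Lebesgue measure and $p'$ for the conjugate exponent. Constants in $\lesssim$ and $\asymp$ may depend on $\varphi$, the exponents, the weights and fixed cut-off functions.
\end{notations}

\section{Preliminary results}\label{sec-prelim}

For every symbol and every $f$ holomorphic on $\D$, we have $\widehat{f\circ\varphi}(k)=\sum_n\widehat f(n)\widehat{\varphi^n}(k)$. Hence
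\begin{equation}\label{rowcol}
\|C_\varphi\|_{1\to q}=\sup_n\|\varphi^n\|_q,\qquad
\|C_\varphi\|_{p\to\infty}=\sup_k\big\|(\widehat{\varphi^n}(k))_n\big\|_{\ell^{p'}}.
\end{equation}
Cauchy's inequality on $|z|=1/2$ gives $|\widehat{\varphi^n}(k)|\le2^kM^n$ with $M<1$. So there is $c_0>0$ such that
\begin{equation}\label{cauchy}
|\widehat{\varphi^n}(k)|\le e^{-c_0n},\qquad k\le c_0n.
\end{equation}
These facts are as in \cite[Section~2]{CZ}. For $k$ much larger than $n$, Cauchy's inequality is of no use when $\varphi\notin H(\overline\D)$. The next lemma takes its place.

\begin{lem}\label{lem-tail}
Let $m\ge1$ and $\varphi^{(m)}\in\ell_a^1$. Suppose that $\|C_\varphi P_N\|_{p\to q}\lesssim\omega(N)$ for all $N\ge1$, with $\omega$ slowly oscillating. Then, whenever $f=P_Nf$,
\[
\big\|\big(k^m\widehat{f\circ\varphi}(k)\big)_k\big\|_{\ell^q}\lesssim N^m\omega(N)\|f\|_p .
\]
\end{lem}

\begin{proof}
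By the chain rule, $(z\frac d{dz})^m(f\circ\varphi)=\sum_{l=1}^mg_l\cdot(f^{(l)}\circ\varphi)$, where the $g_l\in\ell_a^1$ do not depend on $f$. This settles the finitely many $N<2m$. For $N\ge2m$, the spectrum of $f^{(l)}$ lies in $[N-m,2N)$, which is covered by the blocks of $P_{N-m}$ and $P_N$. Therefore $\|f^{(l)}\circ\varphi\|_q\lesssim\omega(N)\|f^{(l)}\|_p\le\omega(N)(2N)^l\|f\|_p$.
\end{proof}

\begin{lem}\label{lem-away}
If the symbol $\varphi$ belongs to $\ell_a^1$ and the support of $\chi\in C^\infty(\T)$ does not meet $J_\varphi$, then $\|\chi\varphi^n\|_1$ decays exponentially.
\end{lem}

\begin{proof}
Take a smooth $\chi_1:\T\to[0,1]$ equal to $1$ on the support of $\chi$ and to $0$ on $J_\varphi$. Then $\chi\varphi^n=\chi(\chi_1\varphi)^n$. By Wiener's theorem, the spectral radius of $\chi_1\varphi$ in the algebra of absolutely convergent Fourier series is $\max_\T|\chi_1\varphi|<1$.
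\end{proof}

Fix an even $\psi\in C_c^\infty((-2,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. Let $\eta(s)=\psi(s)-\psi(2s)$ for $s>0$, and $\eta(s)=0$ for $s\le0$. Then $\eta$ is supported in $[1/2,2]$ and $\eta(1)=1$. For $0<T\le1$, we regard $\psi_T(t)=\psi(t/T)$ and $\eta_T(t)=\eta(t/T)$ as functions on $\T$.

\begin{lem}\label{lem-cutoff}
We have $\|\eta_T\|_1\lesssim1$. Moreover, for $2\le q<\infty$, uniformly in $\rho\in(0,1]$,
\[
\sum_{j\ge0,\ 2^j\rho\le1}\|\eta_{2^j\rho}\,g\|_q^q\lesssim\|g\|_q^q,\qquad g\in L^2(\T).
\]
\end{lem}

\begin{proof}
As in \cite[Lemma~4.2]{CZ}, integrating by parts twice gives $|\widehat{\eta_T}(k)|\lesssim T(1+T|k|)^{-2}$, whence the first claim. It follows that the map $\widehat g\mapsto(\widehat{\eta_{2^j\rho}g}(k))_{j,k}$ is bounded for the $\ell^\infty$ norms. It is bounded for the $\ell^2$ norms by Parseval's identity, because the supports have bounded overlap. The Riesz--Thorin theorem gives the second claim.
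\end{proof}

We also recall van der Corput's lemma \cite[Chapter~VIII, \S1.2]{Stein}. If $F$ is a real $C^2$ function with $|F''|\ge\Lambda>0$ on $[1/2,2]$, then
\begin{equation}\label{vdc}
\Big|\int_{1/2}^2A(s)e^{iF(s)}\,ds\Big|\lesssim\Lambda^{-1/2}\|A\|_{C^1}.
\end{equation}

\section{$\ell^p\to\ell^q$ norms of the dyadic blocks of $C_\varphi$}\label{sec-blocks}

This section proves Theorem~\ref{thm-blocks}. All the quantities in that theorem are finite and positive, so we may take $N$ large. For a bounded function $g$ on $\T$, let $K[g]$ be the matrix
\[
K[g](k,n)=\widehat{g\varphi^n}(k),\qquad k\in\Z,\quad N\le n<2N.
\]
It represents the map $f\mapsto g\cdot(f\circ\varphi)$ on the range of $P_N$. Writing $f=z^Nf_1$ and applying Littlewood's theorem to $f_1$, we get
\begin{equation}\label{l2}
\|K[g]\|_{2\to2}\lesssim\sup_\T|g\varphi^N|.
\end{equation}

\subsection*{The local pieces.}
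Fix $\theta\in J_\varphi$, with the data of \eqref{local} and Definition~\ref{def-type}. Rotations only multiply rows and columns by unimodular constants, so we assume that $\theta=0$ and $\varphi(1)=1$. We work to the right of $0$, with $\sigma=\sigma_+$; the left side is treated in the same way. Put
\[
\rho=N^{-1/r},\qquad x=k-\tau n.
\]
For $\rho\le T\le\delta/4$, put
\[
\Lambda=NT^r\ge1,\qquad W=\frac\Lambda T\in[1,N],\qquad h=T\Lambda^{-1/2},\qquad E=\exp(-cNT^\sigma).
\]
Here $c>0$ is a small constant, and $E=1$ if $\sigma=\infty$. Given $\chi\in C^\infty(\T)$, let $K_T=K[\chi\eta_T]$ and $K_*=K[\chi\psi_\rho]$. The next lemma says that $K_T$ is concentrated in a band of width $W$, where its entries have size at most $h$.

\begin{lem}\label{lem-kernel}
We have
\begin{equation}\label{kernel}
|K_T(k,n)|\lesssim Eh\,(1+|x|/W)^{-5/4},\qquad|K_*(k,n)|\lesssim\rho\,(1+\rho|x|)^{-2}.
\end{equation}
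If $r<\sigma$, there is also a constant $C_0>1$ such that
\begin{equation}\label{nonstat}
|K_T(k,n)|\lesssim(W+|x|)^{-1}\qquad\text{unless }W/C_0\le|x|\le C_0W.
\end{equation}
\end{lem}

\begin{proof}
The substitution $t=Ts$ gives $K_T(k,n)=\frac T{2\pi}I$, where
\[
I=\int_{1/2}^2A(s)e^{i(V(s)-ys)}\,ds,\quad A(s)=\chi(Ts)\eta(s)e^{-nu(Ts)},\quad V(s)=nv(Ts),\quad y=Tx.
\]
Note that $y/\Lambda=x/W$. Integrating the bounds of Definition~\ref{def-type} from $0$, we find $\|A\|_{C^2}\lesssim E$ and $|V'|+|V''|\lesssim\Lambda$. Thus $|(Ae^{iV})''|\lesssim E\Lambda^2$, and two integrations by parts give
\begin{equation}\label{crude}
|I|\lesssim E\min(1,\Lambda^2/y^2).
\end{equation}
If $r=\sigma$, then $E=e^{-c\Lambda}$, and the first bound in \eqref{kernel} follows after halving $c$.

Let $r<\sigma$. Since $v''$ has constant sign on $(0,\delta)$, we have $|V'|\asymp|V''|\asymp\Lambda$. By \eqref{vdc}, $|I|\lesssim E\Lambda^{-1/2}$. If $C_0$ is large and $|y|\notin[\Lambda/C_0,C_0\Lambda]$, then $|V'-y|\gtrsim\Lambda+|y|$, so that
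\[
|I|\le\int_{1/2}^2\Big|\Big(\frac A{V'-y}\Big)'\Big|\,ds\lesssim\frac E{\Lambda+|y|}.
\]
This proves \eqref{nonstat}. For $|y|>C_0\Lambda$, the geometric mean of this bound and \eqref{crude}, with exponents $3/4$ and $1/4$, gives $|I|\lesssim E\Lambda^{-3/4}(|y|/\Lambda)^{-5/4}$. The first bound in \eqref{kernel} follows.

Finally, $K_*(k,n)=\frac\rho{2\pi}\int G(s)e^{-i\rho xs}\,ds$ with $G(s)=\chi(\rho s)\psi(s)e^{-nu(\rho s)+inv(\rho s)}$. The function $G$ is $C^1$, uniformly bounded and supported in $(-2,2)$, and $|G''(s)|\lesssim1+|s|^{r-2}$ for $s\ne0$. As $r>1$, $G'$ is absolutely continuous and $\int|G''|\lesssim1$. Two integrations by parts finish the proof.
\end{proof}

\begin{lem}\label{lem-upper}
Let $p\le q$ and $\nu=(a+b)/r-\min(a,b)$. Then
\[
\|K_T\|_{p\to q}\lesssim E\,T^{a+b}\Lambda^{-\min(a,b)}=E\rho^{a+b}\Lambda^\nu,\qquad\|K_*\|_{p\to q}\lesssim\rho^{a+b}.
\]
\end{lem}

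\begin{proof}
By \eqref{kernel}, $\|K_T\|_{1\to\infty}\lesssim Eh$. Summing \eqref{kernel} in $k$ or in $n$ bounds $\|K_T\|_{1\to1}$ and $\|K_T\|_{\infty\to\infty}$ by a multiple of $EhW=E\Lambda^{1/2}$. By \eqref{l2}, $\|K_T\|_{2\to2}\lesssim E$. This is the claim when $(1/p,1/q)$ is $(1,0)$, $(1,1)$, $(0,0)$ or $(1/2,1/2)$. The line $a=b$ cuts the region $p\le q$ into two triangles with these vertices. On each triangle the exponents are affine, so the Riesz--Thorin theorem applies. The proof for $K_*$ is the same, with $T=\rho$ and $\Lambda=E=1$.
\end{proof}

For the lower bounds we stay at the scales where $|\varphi|^N\asymp1$. Let $T_1=\min(N^{-1/\sigma},\delta/4)$. Then $\Lambda=1$ at $T=\rho$, and $\Lambda\asymp N^{1-r/\sigma}$ at $T=T_1$.

\begin{lem}\label{lem-lower}
Let $\chi=1$ and $\rho\le T\le T_1$. Then $\|\eta_T\varphi^n\|_q\gtrsim hW^{1/q}$ for every $n\in[N,2N)$, and
\[
\|K_T\|_{p\to q}\gtrsim\begin{cases}T^{a+b}\Lambda^{-\min(a,b)}&\text{if }p\le q,\\ N^{-(a+b)}\Lambda^{\max(a,b)}&\text{if }p>q.\end{cases}
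\]
\end{lem}

\begin{proof}
We first count large entries. On the support of $\eta_T$ we have $nu\lesssim1$. By Parseval's identity, $\sum_k|K_T(k,n)|^2\asymp T=h^2W$ for each $n$. By \eqref{kernel}, the terms with $|x|>C_1W$ contribute $O(C_1^{-3/2}h^2W)$ to this sum. Those with $|x|\le C_1W$ and $|K_T(k,n)|<c_1h$ contribute $O(c_1^2C_1h^2W)$. Choose $C_1$ large and then $c_1$ small. Since all entries are $O(h)$, the set
\[
\mathcal G=\{(k,n):|k-\tau n|\le C_1W,\ |K_T(k,n)|\ge c_1h\}
\]
contains $\asymp W$ pairs for each $n$. This proves the first claim. Moreover, $\mathcal G$ has $\asymp NW$ elements, only $O(N)$ values of $k$ occur in it, and each occurs $O(W)$ times. Hence there are $\gtrsim N$ values of $k$ which occur $\gtrsim W$ times. We call them \emph{good}.

Next we show that the entries vary slowly. Taking a difference in $k$ or in $n$ multiplies the amplitude $A$ by $e^{-iTs}-1$ or by $\varphi(e^{iTs})-1$. Both factors are $O(T)$ in $C^1([1/2,2])$. Therefore
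\begin{equation}\label{lip}
|K_T(k+1,n)-K_T(k,n)|+|K_T(k,n+1)-K_T(k,n)|\lesssim Th.
\end{equation}
Here we use \eqref{vdc} if $r<\sigma$. If $r=\sigma$, then $\Lambda=1$ and the trivial bound suffices.

Let $l=\lceil c_2/T\rceil\asymp1/T$, with $c_2$ small. Given $n_0$, let $\xi$ be the indicator function of $l$ consecutive integers of $[N,2N)$ including $n_0$. By \eqref{lip},
\[
|K_T\xi(k)|\ge lc_1h/2\gtrsim\Lambda^{-1/2}\qquad\text{whenever }(k,n_0)\in\mathcal G.
\]
Take $M$ such indices $n_0$ at mutual distances at least $C_2W$, and let $\xi_1,\dots,\xi_M$ be the corresponding vectors. We choose $M=1$ if $p\le q$, and $M\asymp N/W$ if $p>q$. For $C_2$ large, the supports of the $\xi_j$ are disjoint, and so are the $M$ sets $\{k:(k,n_0)\in\mathcal G\}$. By convexity, for vectors $y_j$ in any normed space and $1\le q<\infty$, the average over all signs satisfies
\begin{equation}\label{signs}
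\mathbb E\Big\|\sum_j\pm y_j\Big\|^q\ge\max_j\|y_j\|^q.
\end{equation}
When $p>q$, we apply this to the scalars $K_T\xi_j(k)$ and sum in $k$. In both cases we find signs with $\|K_T\sum\pm\xi_j\|_{\ell^q}\gtrsim\Lambda^{-1/2}(MW)^{1/q}$, while $\|\sum\pm\xi_j\|_{\ell^p}\asymp(M/T)^{1/p}$. Thus
\[
\|K_T\|_{p\to q}\gtrsim(T/M)^{a+b}\Lambda^{-b}.
\]
The same argument applies to the transpose of $K_T$, acting from $\ell^{q'}$ to $\ell^{p'}$, with good values of $k$ in place of the $n_0$. It gives $\|K_T\|_{p\to q}\gtrsim(T/M)^{a+b}\Lambda^{-a}$. It remains to note that $T/M\asymp\Lambda/N$ when $p>q$.
\end{proof}

\subsection*{The upper bound for $p\le q$.}
Cover $J_\varphi$ by finitely many intervals $(\theta-\delta/8,\theta+\delta/8)$. By a partition of unity and Lemma~\ref{lem-away}, it suffices to estimate $K[\chi]$ for $\chi$ supported in one of them. With $\theta=0$ as above, $K[\chi]$ is the sum of $K_*$, of
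\[
S=\sum_TK_T,\qquad T=2^j\rho\le\delta/4,\quad j\ge1,
\]
and of the analogue of $S$ on the left of $0$. Lemma~\ref{lem-upper} handles $K_*$, as $\rho^{a+b}\le N^\gamma$. So we have to prove that
\begin{equation}\label{goal}
\|S\|_{p\to q}\lesssim N^\gamma(\log N)^\kappa=\rho^{a+b}N^{(1-r/\sigma)\nu_+}(\log N)^\kappa .
\end{equation}
By Lemma~\ref{lem-upper}, $\|S\|_{p\to q}\lesssim\rho^{a+b}\sum_TE\Lambda^\nu$. Here $\Lambda=2^{jr}$, and $E$ decays faster than geometrically once $\Lambda$ exceeds $N^{1-r/\sigma}$. This gives \eqref{goal} if $\nu\ne0$ or $r=\sigma$.

Suppose now that $\nu=0$ and $r<\sigma$. By \eqref{l2}, $\|S\|_{2\to2}\lesssim1$, which settles the case $a=b=0$. Otherwise, the relation $r\min(a,b)=a+b\ge0$ forces $\max(a,b)=(r-1)\min(a,b)>0$. Hence $r\ge2$, and $(1/p,1/q)$ lies on one of the two segments joining $(1/2,1/2)$ to $(1,1/q_r)$ and to $(1/q_r',0)$.

We have $\rho W=2^{j(r-1)}$ and
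\begin{equation}\label{hW}
h=\rho\,(\rho W)^{-1/q_r}.
\end{equation}
For a given $x$, only $O(1)$ values of $T$ satisfy $W/C_0\le|x|\le C_0W$, and for these we use \eqref{kernel} and \eqref{hW}. By \eqref{nonstat}, the others contribute at most a multiple of
\[
\sum_T\frac\rho{\rho W+\rho|x|}\le\rho(1+\rho|x|)^{-1/2}\sum_T(\rho W)^{-1/2}\lesssim\rho(1+\rho|x|)^{-1/2}.
\]
Since $1/q_r<1/2$, we obtain
\begin{equation}\label{weak}
|S(k,n)|\lesssim\rho\,(1+\rho|x|)^{-1/q_r}.
\end{equation}
If $r=2$, this says that $\|S\|_{1\to\infty}\lesssim\rho$, and \eqref{goal} follows from the Riesz--Thorin theorem.

Let $r>2$. By \eqref{weak}, all rows and columns of $S$ have weak-$\ell^{q_r}$ norm $O(\rho^{1-1/q_r})$. As weak-$\ell^{q_r}$ is normable, $S$ and its transpose are of weak type $(1,q_r)$ with this bound. The Marcinkiewicz interpolation theorem and the $\ell^2$ estimate give $\|S\|_{p\to q}\lesssim\rho^{a+b}$ in the interior of both segments. At the two remaining endpoints, the norm of $S$ is the largest $\ell^{q_r}$ norm of a column or of a row. We use \eqref{weak} for $|x|\le C_0N$. For $|x|>C_0N$, \eqref{nonstat} applies to each of the $O(\log N)$ pieces, so $|S(k,n)|\lesssim(\log N)/|x|$. Along any row or column, therefore,
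\[
\sum|S(k,n)|^{q_r}\lesssim\rho^{q_r-1}\log N+N^{1-q_r}(\log N)^{q_r}\lesssim\rho^{q_r-1}\log N.
\]
This completes the proof of \eqref{goal}.

\subsection*{The upper bound for $p>q$.}
Let $p_0$ be the point of $[q,p]$ closest to $2$. Then $|1/p_0-1/2|=\max(a,b,0)$, and $1/t:=1/q-1/p_0$ lies in $[0,1/2]$. Let $f=P_Nf$. We use H\"older's inequality, then the bound just proved for $(p_0,p_0)$ together with Lemma~\ref{lem-tail} for $m=1$:
\begin{align*}
\|f\circ\varphi\|_q&\le\big\|\big((1+k/N)^{-1}\big)_k\big\|_{\ell^t}\,\big\|\big((1+k/N)\widehat{f\circ\varphi}(k)\big)_k\big\|_{\ell^{p_0}}\\
&\lesssim N^{1/q-1/p_0}\omega_{p_0,p_0}(N)\|f\|_{p_0}\\
&\le N^{1/q-1/p}\omega_{p_0,p_0}(N)\|f\|_p=\omega_{p,q}(N)\|f\|_p .
\end{align*}

\subsection*{The lower bounds.}
Fix a type $(r,\sigma)$ and a side of a contact point where it occurs, and take $\chi=1$. By Lemma~\ref{lem-cutoff}, $\|K_T\|_{p\to q}\lesssim\|C_\varphi P_N\|_{p\to q}$ and $\|\eta_T\varphi^n\|_q\lesssim\|\varphi^n\|_q$. Lemma~\ref{lem-lower} with $T=\rho$ and $T=T_1$ gives $\|C_\varphi P_N\|_{p\to q}\gtrsim N^\gamma$ for all $p,q$. For $p=1$ we have $hW^{1/q}=T^{a+b}\Lambda^{-\min(a,b)}$, so it also gives $\|\varphi^n\|_q\gtrsim N^\gamma$ for $N\le n<2N$.

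Only the logarithms are missing. If $2<r<\sigma$, then Lemmas~\ref{lem-cutoff} and~\ref{lem-lower} and \eqref{hW} yield
\[
\|\varphi^n\|_{q_r}^{q_r}\gtrsim\sum_{T=2^j\rho\in[\rho,T_1]}h^{q_r}W\asymp\rho^{q_r-1}\log N.
\]
Taking the maximum over the types, we conclude that $\|\varphi^n\|_q\asymp\omega_{1,q}(N)$ for $N\le n<2N$ and all $q$. This settles the case $p=1$.

Finally, let $q<\infty$. By Lemma~\ref{lem-tail}, the coefficients of $\varphi^n$ of index $k>LN$ have $\ell^q$ norm $O(\omega_{1,q}(N)/L)$. So, for a large constant $L$,
\[
\sum_{k\le LN}\ \sum_{N\le n<2N}|\widehat{\varphi^n}(k)|^q\gtrsim N\omega_{1,q}(N)^q.
\]
One of the inner sums is then $\gtrsim\omega_{1,q}(N)^q$. Hence $\|C_\varphi P_N\|_{q'\to\infty}\gtrsim\omega_{1,q}(N)=\omega_{q',\infty}(N)$. This covers the pairs $(q_r',\infty)$, and Theorem~\ref{thm-blocks} is proved.\qed

\section{Boundedness and compactness from $\ell_a^p(\beta)$ to $\ell_a^q(w)$}\label{sec-weights}

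We now assemble the blocks, using the fact that $C_\varphi$ is almost block diagonal.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $X=\ell_a^p(\beta)$, $Y=\ell_a^q(w)$, $Q_j=P_{2^j}$ and $\omega_j=\omega_{p,q}(2^j)$. Since $C_\varphi1=1$ and $f\mapsto f(\varphi(0))$ is continuous on $X$, constant terms contribute only operators of finite rank. Let $m$ and $\mu$ be as in \eqref{adapted}. For every $A>0$,
\begin{equation}\label{offdiag}
\|Q_iC_\varphi Q_j\|_{p\to q}\lesssim\begin{cases}2^{-m(i-j)}\omega_j&\text{if }i\ge j,\\2^{-A(j-i)}\omega_j&\text{if }i<j.\end{cases}
\end{equation}
The first line follows from Theorem~\ref{thm-blocks} and Lemma~\ref{lem-tail}. The second follows from Theorem~\ref{thm-blocks} if $2^{i+1}>c_02^j$. Otherwise it follows from \eqref{cauchy}, which bounds the norm by $4^j\exp(-c_02^j)$.

By slow oscillation, $w_{2^i}\le C^{j-i}w_{2^j}$ for $i<j$. Together with \eqref{adapted} and \eqref{offdiag}, this gives $\eps>0$ such that
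\[
\|Q_iC_\varphi f\|_Y\lesssim\sum_j2^{-\eps|i-j|}\Omega_j\|Q_jf\|_X,\qquad f\in X.
\]
By Young's and H\"older's inequalities,
\[
\|C_\varphi f-f(\varphi(0))\|_Y\lesssim\big\|(\Omega_j\|Q_jf\|_X)_j\big\|_{\ell^q}\le\|(\Omega_j)\|_{\ell^s}\|f\|_X,
\]
where $s=\infty$ if $p\le q$. This proves that the conditions for boundedness are sufficient. Applied to $\sum_{j\ge l}Q_jf$, the same inequality bounds the distance from $C_\varphi$ to the operators of finite rank by a multiple of $\|(\Omega_j)_{j\ge l}\|_{\ell^s}$. So the conditions for compactness are sufficient too.

Conversely, by Theorem~\ref{thm-blocks} we can choose $f_j=Q_jf_j$ with $\|f_j\|_p=1$ and $\|C_\varphi f_j\|_q\gtrsim\omega_j$. The constant term of $C_\varphi f_j$ is $o(\omega_j)$ by \eqref{cauchy}. By \eqref{offdiag}, for all large $j$ there is therefore an index $i(j)=j+O(1)$ with $\|Q_{i(j)}C_\varphi f_j\|_q\gtrsim\omega_j$. The functions $g_j=f_j/\beta_{2^j}$ satisfy
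\[
\|g_j\|_X\asymp1,\qquad\|Q_{i(j)}C_\varphi g_j\|_Y\gtrsim\Omega_j.
\]
If $C_\varphi$ is bounded, it follows that $(\Omega_j)$ is bounded. Each Taylor coefficient of $C_\varphi g_j$ tends to $0$ by \eqref{cauchy}. If $C_\varphi$ is compact, it follows that $\|C_\varphi g_j\|_Y\to0$, so $\Omega_j\to0$.

Finally, let $p>q$ and let $C_\varphi$ be bounded. The map $j\mapsto i(j)$ has fibers of bounded size. For every finitely supported sequence $(x_j)$ indexed by large $j$, \eqref{signs} thus gives
\[
\sum_j|x_j|^q\Omega_j^q\lesssim\sum_i\mathbb E\Big\|Q_iC_\varphi\sum_j\pm x_jg_j\Big\|_Y^q\lesssim\|(x_j)\|_{\ell^p}^q.
\]
By the converse of H\"older's inequality, $(\Omega_j)\in\ell^s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-one}]
Here $\Omega_j=\omega_{p,q}(2^j)$. If $p>q$, then $\gamma>0$, and \eqref{region} fails because $a+b<0$ and $\min(a,b)<0$. If $p\le q$, then
\[
-\gamma=\min\Big(\frac{a+b}r,\ \frac{a+b+(\sigma-r)\min(a,b)}\sigma\Big),
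\]
where the second entry means $\min(a,b)$ if $\sigma=\infty$. Thus $\gamma\le0$ for all types exactly when \eqref{region} holds, and $\gamma<0$ for all types exactly when it holds strictly. The logarithms play no role, since $\kappa\ne0$ implies $\gamma<0$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm-main} used the finite type assumption only through the order of $\|C_\varphi P_N\|_{p\to q}$. It therefore also covers the symbols of $H(\overline\D)$ left out so far. If $\varphi=cz^d$ with $|c|=1$, the theorem holds with $\omega_{p,q}(N)=N^{(1/q-1/p)_+}$. If $J_\varphi=\emptyset$, the block norms are $O(N^{-A})$ for every $A$ by Lemma~\ref{lem-away}, and $C_\varphi$ is always compact.
\end{rem}

\begin{examples}\label{examples}
1) Let $1<r<2$ and $\varphi(z)=z+(1-z)^r/r$. Its coefficients are nonnegative with sum $1$, and positive from the index $2$ on. So $\varphi$ is a symbol and $J_\varphi=\{0\}$. Also $\varphi'=1-(1-z)^{r-1}\in\ell_a^1$. From
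\[
-u(t)+iv(t)=\log\big(1+e^{-it}(1-e^{it})^r/r\big)
\]
we get $u(t)\sim|\cos(\pi r/2)|\,|t|^r/r$ and $|u''|+|v''|\lesssim|t|^{r-2}$. The only type is $(r,r)$, although $\varphi$ is not $C^2$ on $\T$.

\medskip\noindent
2) Let $\sigma>2$ be real, and let $F$ be the outer function with $F(0)>0$ and $\log|F(e^{it})|=-|1-e^{it}|^\sigma$. This logarithm is even and has a H\"older continuous second derivative. By Privalov's theorem, $\arg F(e^{it})$ is an odd $C^2$ function, so its second derivative vanishes at $0$. Also $F'\in\ell_a^1$, since $F'$ is $C^1$ on $\T$. Let $B$ be a Blaschke factor with a non-real zero. Then $\arg B(e^{it})$ has a nonzero second derivative at $0$. Hence $\varphi=BF$ has the single type $(2,\sigma)$, and $D_\varphi=\sigma-2$ is an arbitrary positive number.

\medskip\noindent
3) Let $p=q$ and $\beta_k=(k+1)^\alpha w_k$ in Theorem~\ref{thm-main}. Then $C_\varphi$ is bounded if and only if
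\[
\alpha\ge\Big|\frac1p-\frac12\Big|\max_{\text{types}}\Big(1-\frac r\sigma\Big),
\]
and compact if and only if the inequality is strict. In particular, the exponent in the lower bound of \cite[Theorem~4.1]{CZ} is optimal.
\end{examples}

\section{Extensions beyond symbols of finite type}\label{sec-rough}

\subsection{Contact sets of positive measure}

Without smoothness, van der Corput's lemma is unavailable. The following averaged decay replaces it.

\begin{lem}\label{lem-four}
For every non-monomial symbol, $\frac1N\sum_{n<N}\|\varphi^n\|_4^4\to0$ as $N\to\infty$.
\end{lem}

\begin{proof}
Using radial limits, define almost everywhere on $\T^3$
\[
\Phi(z,\xi,\zeta)=\varphi(z)\,\overline{\varphi(z\xi)}\,\overline{\varphi(z\zeta)}\,\varphi(z\xi\zeta).
\]
Expansion in Fourier series gives $\|\varphi^n\|_4^4=\int_{\T^3}\Phi^n\,d\m^3$. As $|\Phi|\le1$, dominated convergence shows that the averages in the statement tend to $\m^3(\{\Phi=1\})$.

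Suppose that this measure is positive. Where $\Phi=1$, all four factors are unimodular. So, for $(\xi,\zeta)$ in a set of positive measure, the identity
\[
\varphi(z)\varphi(z\xi\zeta)=\varphi(z\xi)\varphi(z\zeta)
\]
holds for $z$ in a subset of $\T$ of positive measure. Both sides are bounded holomorphic functions of $z$, so it holds throughout $\D$. Since $\varphi$ is not a monomial, $\varphi(z)=cz^d(1+c'z^l+\cdots)$ with $cc'\ne0$, $d\ge0$ and $l\ge1$. Comparing the coefficients of $z^{2d+l}$ gives $(1-\xi^l)(1-\zeta^l)=0$. This equation defines a null subset of $\T^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rigid}]
(1) For $q<2$, H\"older's inequality gives $\vartheta\in(0,1)$ such that
\[
0<\m(\{|\varphi|=1\})^{1/2}\le\|\varphi^n\|_2\le\|\varphi^n\|_q^{1-\vartheta}\|\varphi^n\|_4^\vartheta .
\]
By Lemma~\ref{lem-four}, $\liminf\|\varphi^n\|_4=0$. Hence $\sup_n\|\varphi^n\|_q=\infty$.

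(2) If $p\le2\le q$, boundedness follows from Littlewood's theorem. The condition $q\ge2$ is necessary by (1). It remains to show that $C_\varphi:\ell_a^p\to\ell_a^\infty$ is unbounded for $p>2$. Put $\varrho=1-1/N$ and
\[
\Sigma_N(t)=\frac1N\sum_{n<N}\sum_{k\ge0}|\widehat{\varphi^n}(k)|^t\varrho^{2k}.
\]
At a point $z\in\T$ with an angular derivative, $N(1-|\varphi(\varrho z)|)\to|\varphi'(z)|$, so that $|\varphi(\varrho z)|^{2N}\to e^{-2|\varphi'(z)|}>0$. By Parseval's identity and Fatou's lemma,
\[
\liminf_N\Sigma_N(2)\ge\liminf_N\int_\T|\varphi(\varrho z)|^{2N}\,d\m(z)>0.
\]
On the other hand, $\Sigma_N(4)\to0$ by Lemma~\ref{lem-four}. As $p'<2<4$, H\"older's inequality forces $\Sigma_N(p')\to\infty$. But \eqref{rowcol} gives
\[
\Sigma_N(p')\le\frac{\|C_\varphi\|_{p\to\infty}^{p'}}{N(1-\varrho^2)}\le\|C_\varphi\|_{p\to\infty}^{p'}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem-AAN}
The hypothesis of (2) cannot be weakened to that of (1). Aleksandrov, Anderson and Nicolau \cite{AAN} constructed a nonconstant inner function $B$ with
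\[
(1-|z|^2)|B'(z)|\lesssim(1-|B(z)|^2)^2,\qquad z\in\D.
\]
If $f\in\ell_a^\infty$, then $|f'(z)|\le\|f\|_\infty(1-|z|)^{-2}$. So $f\circ B$ is a Bloch function, and its coefficients are $O(\|f\|_\infty)$. By interpolation and (1), $C_B$ is bounded on $\ell_a^p$ exactly when $p\ge2$.
\end{rem}

\subsection{Boundedness on $\ell_a^1$ and on $\ell_a^\infty$}

Put
\[
R_n=\sum_k|\widehat{\varphi^n}(k)|,\qquad\Gamma_k=\Gamma_k(\varphi)=\sum_n|\widehat{\varphi^n}(k)|,
\]
and $\Gamma_k=0$ for $k<0$. Each $\Gamma_k$ is finite by \eqref{cauchy}. By \eqref{rowcol}, the norms of $C_\varphi$ on $\ell_a^1$ and on $\ell_a^\infty$ are $\sup R_n$ and $\sup\Gamma_k$. If both are finite, Schur's test gives boundedness on every $\ell_a^p$.

\begin{proof}[Proof of Theorem~\ref{thm-one-infty}(1)]
Suppose first that $(\Gamma_k)$ is bounded, and let $L=2\|\varphi'\|_1$. From $(\varphi^n)'=n\varphi'\varphi^{n-1}$ we get $\sum_{k>LN}|\widehat{\varphi^n}(k)|\le R_{n-1}/2$ for $1\le n\le N$. Hence
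\[
\sum_{n\le N}R_n\le\sum_{k\le LN}\Gamma_k+\frac12\sum_{n\le N}R_n,
\]
so $\sum_{n\le N}R_n\lesssim N$. Since $\sqrt{R_N}\le\sqrt{R_nR_{N-n}}\le(R_n+R_{N-n})/2$, averaging over $0\le n\le N$ shows that $(R_N)$ is bounded.

Suppose now that $(R_n)$ is bounded. Treating the rows $n\le k/c_0$ by this assumption and the others by \eqref{cauchy}, we find $A$ such that
\begin{equation}\label{average}
\sum_{j\le k}\Gamma_j\le Ak,\qquad k\ge1.
\end{equation}
Fix $1\le l\le k$. The coefficient $\widehat{\varphi^n}(k)$ is the sum of the products $\widehat\varphi(m_1)\cdots\widehat\varphi(m_n)$ with $m_1+\dots+m_n=k$. In each such sequence, exactly one step $m$ takes the partial sum from a value $j<l$ to a value $j+m\ge l$. Grouping the terms according to this step, we obtain
\[
\widehat{\varphi^n}(k)=\sum_{n_1+n_2=n-1}\ \sum_{j<l\le j+m}\widehat{\varphi^{n_1}}(j)\,\widehat\varphi(m)\,\widehat{\varphi^{n_2}}(k-j-m).
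\]
Consequently,
\[
\Gamma_k\le\sum_{m\ge1}|\widehat\varphi(m)|\sum_{l-m\le j<l}\Gamma_j\Gamma_{k-j-m}.
\]
Choose $M\ge1$ with $A\sum_{m>M}m|\widehat\varphi(m)|\le1/8$. The terms with $m\le M$ add up to at most $R_1X_lY_l$, where
\[
X_l=\sum_{l-M\le j<l}\Gamma_j,\qquad Y_l=\sum_{k-l-M<j\le k-l}\Gamma_j.
\]
Let $Z_l$ be the sum of the terms with $m>M$, and let $\Gamma^*=\max_{j<k}\Gamma_j$. A pair $(j,m)$ occurs for at most $m$ values of $l$. So \eqref{average} gives
\[
\sum_{l=1}^kX_l\le MAk,\qquad\sum_{l=1}^kY_l\le MAk,\qquad\sum_{l=1}^kZ_l\le\frac{k\Gamma^*}8 .
\]
Each of the inequalities $X_l\le4MA$, $Y_l\le4MA$ and $Z_l\le\Gamma^*/2$ therefore fails for at most $k/4$ values of $l$. Some $l$ satisfies all three, and we get
\[
\Gamma_k\le16R_1M^2A^2+\tfrac12\max_{j<k}\Gamma_j.
\]
By induction, $\Gamma_k\le\max(\Gamma_0,32R_1M^2A^2)$ for all $k$.
\end{proof}

For the counterexample, we perturb $(1+z)/2$ so that many dyadic blocks of rows all contribute to one column.

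\begin{proof}[Proof of Theorem~\ref{thm-one-infty}(2)]
\emph{Step 1: a family of symbols acting on $\ell_a^1$.}
Let $\varphi_0=(1+z)/2$ and $g_N=N(1-z)^4\varphi_0^N$. The binomial coefficients are unimodal, so
\[
\|(1-z)\varphi_0^n\|_1=2^{1-n}\max_k\binom nk\lesssim(n+1)^{-1/2}.
\]
As $\|\varphi_0\|_1=1$, it follows that $\|g_N\varphi_0^n\|_1\lesssim N/(N+n)^2$. Consider any sum
\[
g=\sum_{N=1,2,4,\dots}\zeta_Nz^{m_N}g_N,\qquad|\zeta_N|\le\eps,
\]
with integers $m_N\ge0$. For $|t|\le\pi$ we have $|\varphi_0(e^{it})|\le e^{-t^2/8}$. Thus, with an absolute constant $C$,
\[
\|g\varphi_0^n\|_1\le\frac{C\eps}{n+1},\qquad|g(e^{it})|\le\eps t^4\sum_NNe^{-Nt^2/8}\le C\eps t^2.
\]
For $1\le j\le n$, this gives
\[
\binom nj\|g^j\varphi_0^{n-j}\|_1\le\Big(\frac{en}j\Big)^j\big\|g\varphi_0^{\lfloor n/j\rfloor-1}\big\|_1^j\le(2eC\eps)^j.
\]
We can therefore fix $\eps>0$ and $c>0$ such that every function $\phi=\varphi_0+g$ of this form satisfies
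\[
\sup_n\|\phi^n\|_1\le2,\qquad|\phi(e^{it})|\le e^{-ct^2}\quad(|t|\le\pi).
\]
We call these functions \emph{admissible}. They are symbols, because $\phi(1)=1$, and they induce bounded operators on $\ell_a^1$.

\medskip\noindent
\emph{Step 2: making one column large.}
Let $\phi$ be admissible, with finitely many nonzero $\zeta_N$, and fix $d\ge1$. For a large power of two $N_0$, put
\[
k=2^dN_0,\qquad H=\sum_{N=N_0,2N_0,\dots,k/2}z^{k-N}g_N,
\]
so that $\widehat{H\phi^n}(k)=\sum_N\widehat{g_N\phi^n}(N)$. Near $t=0$, both $\varphi_0(e^{it})$ and $\phi(e^{it})$ equal $\exp(it/2-t^2/8+O(t^4))$. Substitute $t=s/\sqrt{N+n}$ in the Fourier integral. By dominated convergence,
\[
\widehat{g_N\phi^n}(N)=\frac N{(N+n)^{5/2}}\Big(\Psi\Big(\frac{n-N}{2\sqrt{N+n}}\Big)+o(1)\Big),\qquad\Psi(y)=\frac1{2\pi}\int_\R s^4e^{-s^2/8+isy}\,ds,
\]
as $N\to\infty$, uniformly in $n\ge0$. The function $\Psi$ is real and tends to $0$ at infinity, and $\Psi\ge\Psi(0)/2>0$ on some interval $[0,y_0]$.

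Let $N$ be one of the $d$ indices in $H$, and let $N\le n\le N+y_0\sqrt N$. As $N_0\to\infty$, the term of index $N$ in $\widehat{H\phi^n}(k)$ has modulus at least an absolute constant times $N^{-3/2}$. Each of the other $d-1$ terms is $o(N^{-3/2})$, because there the argument of $\Psi$ tends to $\pm\infty$. These $d$ ranges of $n$ are disjoint. So, for all large $N_0$,
\[
\sum_n(n+1)|\widehat{H\phi^n}(k)|\ge c_3d,
\]
with an absolute constant $c_3>0$. Now $(n+1)\widehat{H\phi^n}(k)$ is the derivative at $\zeta=0$ of the $k$th coefficient of $(\phi+\zeta H)^{n+1}$. By Cauchy's formula, the mean of $\Gamma_k(\phi+\zeta H)$ over $|\zeta|=\eps$ is at least $\eps c_3d$. Hence $\Gamma_k(\phi+\zeta H)\ge\eps c_3d$ for some $\zeta$ of modulus $\eps$.

\medskip\noindent
\emph{Step 3: iteration.}
Start from $\phi_0=\varphi_0$ and $k_0=1$. For $d=1,2,\dots$, apply Step~2 to $\phi_{d-1}$, with $N_0>\max(k_{d-1},2^{d^2})$. This produces $k_d$, $H_d$ and $\phi_d=\phi_{d-1}+\zeta H_d$. Different stages use different indices $N$, so all the $\phi_d$ and their limit $\varphi$ in $\ell_a^1$ are admissible.

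The quantity $\Gamma_k$ depends only on the Taylor coefficients of index at most $k$, and $H_d$ vanishes at $0$ to order $k_d/2>k_{d-1}$. Therefore $\Gamma_{k_d}(\varphi)=\Gamma_{k_d}(\phi_d)\ge\eps c_3d$, and $C_\varphi$ is unbounded on $\ell_a^\infty$. Finally, $H_d$ has degree at most $k_d+4$ and $\|H_d\|_1\lesssim1/N_0$. For $0<\alpha<1$, this gives
\[
\sum_kk^\alpha|\widehat{H_d}(k)|\lesssim2^dN_0^{\alpha-1}\le2^{d-(1-\alpha)d^2},
\]
which is summable in $d$.
\end{proof}

\end{document}
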